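\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Rist}{\operatorname{Rist}}
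\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}

\title{The dichotomy for topological full groups without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an arbitrary action $\alpha$ of a group on the Cantor set, we show that the topological full group $\sF(\alpha)$ is $C^*$-simple if and only if it has the unique trace property. The same is true of every group of homeomorphisms containing $\sF(\alpha)$, if $\alpha$ has no global fixed point, and of the full group of every Hausdorff ample groupoid over the Cantor set. If $\alpha$ is minimal, then $\sF(\alpha)$ is either amenable or $C^*$-simple. If $\alpha$ is free or the acting group is amenable, then $\sF(\alpha)$ is $C^*$-simple modulo its amenable radical.
\end{abstract}
\maketitle

\section{Introduction}

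Let $\alpha$ be an action of a group on the Cantor set $X$. The homeomorphisms of $X$ which agree locally with $\alpha$ form the \emph{topological full group} $\sF(\alpha)$. The $3$-cycles among them generate a normal subgroup $\sA(\alpha)$, the \emph{alternating full group} of Nekrashevych (\cite{Nek19}).

For minimal actions of $\Z$, the group $\sF(\alpha)$ is amenable by a theorem of Juschenko and Monod (\cite{JM13}). For minimal actions of $\Z^2$, Elek and Monod found that it may contain non-abelian free groups (\cite{EM13}).

One calls a group $\G$ \emph{$C^*$-simple} when $C^*_r(\G)$ is simple, and says that $\G$ has the \emph{unique trace property} when $C^*_r(\G)$ carries only one tracial state. In \cite{BKKO}, Breuillard, Kalantar, Kennedy and Ozawa proved that the first property implies the second, and that the second amounts to triviality of the amenable radical. In \cite{LB17}, Le Boudec showed that the two properties differ in general.

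Sufficient conditions for $C^*$-simplicity of full groups were given by Le Boudec and Matte Bon (\cite{LBMB18}) and by Brix and Scarparo (\cite{BS19}). In \cite{Sca21}, Scarparo settled the case of a \emph{minimal} action of a countable group: the groups between $\sA(\alpha)$ and $\sF(\alpha)$ are $C^*$-simple exactly when $\sA(\alpha)$ is non-amenable. He deduced that $C^*$-simplicity and the unique trace property agree for $\sF(\alpha)$ and that, \emph{provided} $\sA(\alpha)=\sF(\alpha)'$, the group $\sF(\alpha)$ is either amenable or $C^*$-simple.

We remove minimality, countability, the upper bound $\sF(\alpha)$ and the assumption $\sA(\alpha)=\sF(\alpha)'$. Below, $\Homeo(X)$ is regarded as a discrete group, and the full groups of an open subset consist of compactly supported elements.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\alpha$ be an action of a group on the Cantor set $X$ such that the points whose orbit has at least three elements are dense. The following are equivalent:
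\begin{enumerate}
\item[(i)] $\sF(\alpha|_W)$ is non-amenable for every non-empty invariant open set $W$;
\item[(ii)] $\sA(\alpha|_W)$ is non-amenable for every non-empty invariant open set $W$;
\item[(iii)] Every $C^*$-algebra between $C^*_r(\sA(\alpha))$ and $C^*_r(\Homeo(X))$ is simple;
\item[(iv)] Every group between $\sA(\alpha)$ and $\Homeo(X)$ is $C^*$-simple;
\item[(v)] Some group between $\sA(\alpha)$ and $\sF(\alpha)$ has the unique trace property.
\end{enumerate}
\end{theorem*}

In the minimal case, the dichotomy becomes unconditional:

\begin{corollary*}[Corollary \ref{cor:min}]
The topological full group of a minimal action on the Cantor set is either amenable or $C^*$-simple.
\end{corollary*}

The equivalence between $C^*$-simplicity and the unique trace property needs no assumption on the action, and persists well beyond full groups of actions:

\begin{theorem*}[Theorems \ref{thm:trace} and \ref{thm:groupoid}]
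Each of the following groups is $C^*$-simple if and only if it has the unique trace property:
\begin{enumerate}
\item[(i)] Any group between $\sA(\alpha)$ and $\sF(\alpha)$, for any action $\alpha$ on the Cantor set;
\item[(ii)] Any group of homeomorphisms of the Cantor set which contains the topological full group of an action without global fixed points;
\item[(iii)] The topological full group of any Hausdorff ample groupoid whose unit space is the Cantor set.
\end{enumerate}
\end{theorem*}

For non-Hausdorff groupoids and for unit spaces with isolated points, Theorem \ref{thm:groupoid} identifies the only further obstruction. Finally, without minimality the two sides of the dichotomy can coexist, and they do so as the two ends of an extension:

\begin{theorem*}[Theorem \ref{thm:ext}]
Let $\cG$ be an ample groupoid over the Cantor set in which no orbit is a single point. If all isotropy groups of $\cG$ are amenable-by-$C^*$-simple, then so is $\sF(\cG)$.
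\end{theorem*}

The proof in \cite{Sca21} rests on Matte Bon's classification of confined subgroups (\cite[Theorem 6.1]{MB18}) and on simplicity of $\sA(\alpha)$, both of which require minimality. We start instead from the commutator lemma of Le Boudec and Matte Bon (\cite{LBMB22}) and prove a substitute for that classification, Proposition \ref{prop:urs}. Two ideas in Proposition \ref{prop:finite} are borrowed: moving a finite set by conjugation comes from \cite[Corollary 6.5]{MB18}, and the use of an invariant random subgroup comes from \cite{Sca21}.

The passage from $\sA(\alpha)$ to $\sF(\alpha)$ combines the comparison theorem of Glasner and Liu (\cite{GL26}) with a fragmentation argument in the style of Matui (\cite{Mat15}). This passage and \cite{Sca21} already suffice for Corollary \ref{cor:min} when the acting group is countable. Other consequences of the method of \cite{GL26} for full groups of minimal groupoids appear in \cite{ET26} and \cite{LMW26}.

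\section{Preliminaries}

\subsection*{Topological dynamics}
From now on, $X$ is any second countable, locally compact, totally disconnected Hausdorff space. It has only countably many compact open subsets. Groups are discrete and may be uncountable.

Given an action on $X$, let $X_n$ be the set of points whose orbit has at least $n$ elements. This set is open and invariant. Given $H\leq\Homeo(X)$ and $U\subset X$, let $\Rist_H(U)$ consist of the elements of $H$ which fix $X\setminus U$ pointwise.

A group acting faithfully with orbits of size at most $n$ is locally finite, because a finitely generated group has finitely many homomorphisms to $S_n$. For $n=2$ it is abelian.

The set $\Sub(\G)$ of subgroups of $\G$ is a compact subset of $\{0,1\}^\G$ on which $\G$ acts by conjugation. A subgroup $K$ is \emph{confined} if there is a finite set $P\subset\G\setminus\{e\}$ all of whose conjugates meet $K$. A \emph{uniformly recurrent subgroup} (URS) is a minimal non-empty closed invariant subset of $\Sub(\G)$. Every member of a URS other than $\{\{e\}\}$ is confined.

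We write $\Rad(\G)$ for the largest amenable normal subgroup of $\G$. It is characteristic, so its triviality passes to normal subgroups. The trivial group counts as $C^*$-simple. Finite products and directed unions of $C^*$-simple groups are $C^*$-simple. We use the following results.

\begin{theorem}\label{thm:known}
Let $\G$ be a group.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 1.3]{BKKO})} $\G$ has the unique trace property if and only if $\Rad(\G)$ is trivial. This is the case if $\G$ is $C^*$-simple.
\item[(b)] \textup{(\cite[Theorem 1.4]{BKKO})} Given a normal subgroup $N$, the group $\G$ is $C^*$-simple if and only if $N$ and its centralizer are $C^*$-simple.
\item[(c)] \textup{(\cite[Theorem 4.1]{Ken20})} $\G$ is $C^*$-simple if and only if $\{\{e\}\}$ is its only URS consisting of amenable subgroups, if and only if it has no amenable confined subgroup.
\item[(d)] \textup{(\cite[Theorem 1.4]{BDL16})} If $\G$ is countable, every invariant probability measure on $\Sub(\G)$ which is concentrated on amenable subgroups is concentrated on subgroups of $\Rad(\G)$.
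\item[(e)] \textup{(\cite[Theorem 1.1]{LBMB22})} If $\G\leq\Homeo(X)$ and $K$ is a confined subgroup of $\G$, then $\Rist_\G(U)'\leq K$ for some non-empty open set $U$.
\item[(f)] \textup{(\cite[Theorem A]{GL26})} Suppose that $\G$ is countably infinite and amenable, and acts on a non-empty compact $X$. If $U,V\subset X$ are clopen and $\mu(U)<\mu(V)$ for every invariant probability measure $\mu$, then $U$ has a finite clopen partition whose members can be moved by elements of $\G$ to disjoint subsets of $V$.
\end{enumerate}
\end{theorem}

\subsection*{Topological full groups}
Let $p\in\{2,3\}$. A \emph{$p$-cycle} is a homeomorphism $c$ of $X$ with $c^p=e$ for which there is a non-empty compact open set $B$, called a \emph{base}, such that $B,\dots,c^{p-1}B$ are disjoint and $c$ is the identity outside their union $\supp c$. We call $2$-cycles \emph{transpositions}.

If $V$ is any non-empty compact open set such that $V,\dots,c^{p-1}V$ are disjoint, the \emph{restriction} $c_V$ is the $p$-cycle which agrees with $c$ on these sets and is the identity elsewhere. Any finite clopen partition of a base expresses $c$ as a product of commuting restrictions.

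Let $\alpha$ be an action of $\G$ on $X$. A map is \emph{locally given by $\alpha$} if near each point of its domain it agrees with an element of $\G$. For $U\subset X$ open, let $\sF(\alpha,U)$ be the group of homeomorphisms of $X$ which are locally given by $\alpha$ and are the identity outside a compact subset of $U$. Let $\sA(\alpha,U)$ be the subgroup generated by the $3$-cycles in $\sF(\alpha,U)$. Put $\sF(\alpha):=\sF(\alpha,X)$ and $\sA(\alpha):=\sA(\alpha,X)$. If $W$ is open and invariant, then $\sF(\alpha,W)$ and $\sA(\alpha,W)$ are normal in $\sF(\alpha)$, and we identify them with $\sF(\alpha|_W)$ and $\sA(\alpha|_W)$.

\begin{remark}\label{rem:germs}
If $x\in X_3$, then every $g\in\G$ agrees near $x$ with an element of $\sA(\alpha)$ (compare \cite[Lemma 3.3]{Sca21}). If $gx\neq x$, take $k\in\G$ with $kx\notin\{x,gx\}$ and use the $3$-cycle $V\to gV\to kV$ for a small neighborhood $V$ of $x$. If $gx=x$, write $g=(gk^{-1})k$ with $kx\neq x$ and apply the first case twice.
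\end{remark}

\section{Amenability of full groups}

\begin{proposition}\label{prop:amen}
Let $\alpha$ be an action of $\G$ on $X$ whose orbits have at least eight points. If $\sA(\alpha)$ is amenable, then $\sF(\alpha)/\sA(\alpha)$ is abelian, and hence $\sF(\alpha)$ is amenable.
\end{proposition}
\begin{proof}
Assume first that $X$ is compact and non-empty. Let $\cP$ be the set of $\G$-invariant probability measures on $X$. They are $\sF(\alpha)$-invariant and, by Remark \ref{rem:germs}, they are exactly the $\sA(\alpha)$-invariant ones.

Suppose that $U,V$ are clopen and $\mu(U)<\mu(V)$ for all $\mu\in\cP$. The probability measures with $\mu(U)\geq\mu(V)$ form a compact set, so there is a finitely generated $\La\leq\sA(\alpha)$ which preserves none of them. Apply Theorem \ref{thm:known}(f) to $\La\times\Z$, with $\Z$ acting trivially. We obtain an injection $U\to V$ locally given by $\alpha$. We refer to this fact as \emph{comparison}.

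Take a clopen partition $X=\bigsqcup_{i=1}^kU_i$ and elements $g_{i,j}\in\G$ such that, for each $i$, the sets $g_{i,1}U_i,\dots,g_{i,8}U_i$ are disjoint. Then $\mu(U_i)\leq1/8$ for $\mu\in\cP$.

We construct disjoint clopen sets $R_1,R_2$ with $\mu(R_1)=\mu(R_2)\geq7/16$ for all $\mu\in\cP$. Start with empty sets and run through the quadruples $(i,j,i',j')$ with $i\neq i'$. At each step put $f:=g_{i',j'}^{-1}g_{i,j}$, and let $D$ be the clopen set of $x\in U_i\cap f^{-1}U_{i'}$ such that neither $x$ nor $fx$ lies in the current $R_1\cup R_2$. Add $D$ to $R_1$ and $fD$ to $R_2$. At the end, let $L:=X\setminus(R_1\cup R_2)$. By construction the sets $g_{i,j}(L\cap U_i)$ are pairwise disjoint, so $8\mu(L)\leq1$. Since $\mu(R_1)=\mu(R_2)$, the bound follows.

Fix $R\in\{R_1,R_2\}$. We claim that $\sF(\alpha)=\sA(\alpha)\sF(\alpha,R)$. Put $V_i:=U_i\setminus R$, and suppose that $g\in\sF(\alpha)$ fixes $V_1\cup\dots\cup V_{i-1}$ pointwise and that $V_i\neq\emptyset$. As $7/16>3\cdot(1/8)$, two applications of comparison give injections
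$$f_1\colon V_i\to R\setminus gV_i,\qquad f_2\colon V_i\to R\setminus(gV_i\cup f_1V_i)$$
locally given by $\alpha$. Let $c$ be the $3$-cycle $x\mapsto f_1x\mapsto f_2x\mapsto x$ and $d$ the $3$-cycle $f_1x\mapsto gx\mapsto f_2x\mapsto f_1x$, where $x$ ranges over $V_i$. Both fix $V_1\cup\dots\cup V_{i-1}$ pointwise, and $dc$ agrees with $g$ on $V_i$. Thus $(dc)^{-1}g$ fixes $V_1\cup\dots\cup V_i$ pointwise, and the claim follows by induction.

The commuting groups $\sF(\alpha,R_1)$ and $\sF(\alpha,R_2)$ therefore both map onto the quotient $\sF(\alpha)/\sA(\alpha)$, which must be abelian.

Now let $X$ be arbitrary. Cover a given compact set by finitely many compact open sets, each having eight disjoint translates, and let $C$ be the union of these sets and translates. Every orbit which meets $C$ does so in at least eight points. Using transpositions, one sees that these intersections are the orbits of $\sF(\alpha,C)$ on $C$. This action on $C$ has full group $\sF(\alpha,C)$ and alternating full group $\sA(\alpha,C)\leq\sA(\alpha)$. By the compact case, $\sF(\alpha,C)'\leq\sA(\alpha)$. Every pair of elements of $\sF(\alpha)$ lies in some such $\sF(\alpha,C)$, so $\sF(\alpha)'\leq\sA(\alpha)$.
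\end{proof}

\begin{corollary}\label{cor:amen}
If $\sA(\alpha|_W)$ is amenable for some non-empty invariant open set $W$, then $\sF(\alpha|_{W'})$ is amenable for some non-empty invariant open set $W'$.
\end{corollary}
\begin{proof}
If $W\cap X_8\neq\emptyset$, apply Proposition \ref{prop:amen} to $W':=W\cap X_8$. Otherwise $\sF(\alpha|_W)$ has bounded orbits and is locally finite.
\end{proof}

\section{$C^*$-simplicity of full groups}

Given $H\leq\Homeo(X)$, let $\cT$ be the set of $3$-cycles all of whose restrictions belong to $H$. This subset of $H$ is stable under restriction and under conjugation by $H$. For $U\subset X$ open, let
$$M(U):=\langle c\in\cT:\supp c\subset U\rangle,\qquad M:=M(X).$$
Then $hM(U)h^{-1}=M(hU)$ for $h\in H$. In particular, $M$ is normal in $H$, and $M(W)$ is normal in $M$ whenever $W$ is $M$-invariant. We will show that the following condition forces $H$ to be $C^*$-simple:
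\begin{equation}\tag{$*$}\label{eq:star}
\text{$M(W)$ is non-amenable for every non-empty $M$-invariant open set $W$.}
\end{equation}

\begin{lemma}\label{lem:trans}
Let $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ be tuples of distinct points such that $y_i\in Mx_i$ and $|Mx_i|\geq n+2$ for all $i$. Then some $g\in M$ satisfies $gx_i=y_i$ for all $i$. In particular, if $x,y,z$ are distinct points of an $M$-orbit with at least five elements, there is $d\in\cT$ with $dx=y$ and $d^2x=z$.
\end{lemma}
\begin{proof}
Let $\overline M$ be the group of permutations of the set $X$ which agree on each finite set with some element of $M$. If $c\in\cT$ moves $x$, then the restrictions of $c$ to small neighborhoods of $x$ show that $\overline M$ contains the permutation $(x\ \,cx\ \,c^2x)$. Those permutations for which $x$ lies in a given $M$-orbit generate a transitive group on that orbit. A transitive permutation group generated by cycles of length three is the finitary alternating group, which is $n$-transitive on a set with at least $n+2$ elements. This gives $g$. To obtain $d$, conjugate an element of $\cT$ which moves $x$.
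\end{proof}

\begin{lemma}\label{lem:large}
Assume \eqref{eq:star}. For every non-empty open set $U$ and every $n$, the $M$-invariant open set
$$W(U,n):=\{x\in X:|Mx\cap U|\geq n\}$$
is non-empty. In particular, $X$ has no isolated points.
\end{lemma}
\begin{proof}
Suppose that it is empty. A compact subset of $W:=MU$ is covered by finitely many translates of $U$, so it meets the $M$-orbits in sets of bounded size. Hence every finitely generated subgroup of $M(W)$ has bounded orbits, and $M(W)$ is locally finite. This contradicts \eqref{eq:star}.
\end{proof}

For full groups of minimal groupoids, the next result is contained in \cite[Theorem 6.1]{MB18}.

\begin{proposition}\label{prop:urs}
Assume \eqref{eq:star}. Let $\cU\neq\{\{e\}\}$ be a URS of $H$ and $K\in\cU$. Then there are a non-empty $M$-invariant open set $W$ and a finite set $Q$ such that $M(W\setminus Q)\leq K$.
\end{proposition}
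\begin{proof}
By Theorem \ref{thm:known}(e), $\cU$ is covered by the closed sets $\{L\in\cU:\Rist_H(U)'\leq L\}$, where $U$ ranges over the countably many non-empty compact open subsets of $X$. By Baire's theorem one of these sets has non-empty interior, and by minimality finitely many of its translates cover $\cU$. Hence there are non-empty open sets $U_1,\dots,U_r$ such that every member of $\cU$ contains some $\Rist_H(U_i)'$.

Let $W_i:=W(U_i,3r+2)$, which is non-empty by Lemma \ref{lem:large}. Suppose that $K$ contains no group $M(W_i\setminus Q)$ with $Q$ finite.

Observe that, given $c\in\cT\setminus K$, there is $x\in\supp c$ such that
\begin{equation}\label{eq:bad}
\text{every neighborhood of $x$ contains a set $V$ with $c_V\notin K$.}
\end{equation}
Otherwise, by compactness, a sufficiently fine partition of a base would express $c$ as a product of elements of $K$. We can therefore choose, successively for $i=1,\dots,r$, an element $c_i\in\cT\setminus K$ and a point $x_i\in\supp c_i$ satisfying \eqref{eq:bad}, so that
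$$\supp c_i\subset W_i\setminus(E_1\cup\dots\cup E_{i-1}),\qquad\text{where } E_j:=\{x_j,c_jx_j,c_j^2x_j\}.$$

The sets $E_i$ are disjoint and $|Mx_i\cap U_i|\geq3r+2$. By Lemma \ref{lem:trans}, there is $g\in M$ with $gE_i\subset U_i$ for all $i$ simultaneously. Since $gKg^{-1}\in\cU$, there is $i$ such that $\Rist_H(U)'\leq K$ for $U:=g^{-1}U_i$. Write $c:=c_i$ and $x:=x_i$.

The set $U$ contains $E_i$ and at least two further points $y,z$ of $Mx$. Take $d\in\cT$ with $dx=y$ and $d^2x=z$. For every non-empty compact open $V$ inside a small neighborhood of $x$, the sets $V,cV,c^2V,dV,d^2V$ are disjoint subsets of $U$. Then $c_V$ and $d_V$ generate a copy of the perfect group $A_5$ in $\Rist_H(U)$. Hence $c_V\in\Rist_H(U)'\leq K$ for all such $V$, which contradicts \eqref{eq:bad}.
\end{proof}

\begin{proposition}\label{prop:finite}
Assume \eqref{eq:star}. Then $M(W\setminus Q)$ is non-amenable for every non-empty $M$-invariant open set $W$ and every finite set $Q\subset W$.
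\end{proposition}
\begin{proof}
Suppose not, and take a counterexample $(W,Q)$ with $|Q|$ least. By \eqref{eq:star}, $Q\neq\emptyset$.

\emph{Step 1: reduction to a compact minimal set.}
If $W'\subset W$ is non-empty, open and $M$-invariant, then $(W',Q\cap W')$ is also a counterexample, so $Q\subset W'$. Hence every point of $Q$ has a dense orbit in $W$. As $X$ has no isolated points, such an orbit has infinitely many points in every non-empty open subset of $W$.

Fix $q\in Q$ and put $Q_0:=Q\setminus\{q\}$. We claim that
\begin{equation}\label{eq:proper}
\text{$M(C)$ is amenable for every compact open $C\subset W\setminus Q_0$ with $C\neq W$.}
\end{equation}
Indeed, by Lemma \ref{lem:trans}, some $g\in M$ fixes $Q_0$ pointwise and sends $q$ into $W\setminus C$. Then $M(C)\leq M(W\setminus gQ)=gM(W\setminus Q)g^{-1}$.

If $Q_0\neq\emptyset$ or $W$ is not compact, then $M(W\setminus Q_0)$ is the directed union of the groups in \eqref{eq:proper}, contradicting the choice of $Q$. Thus $Q=\{q\}$ and $W$ is compact. The same reasoning applies to $(W',Q)$ for every $W'$ as above. So $W'$ is compact, and since it contains the dense set $Mq$, it equals $W$. Therefore $M$ acts minimally on $W$. So does $M(W)$, which has the same orbits in $W$, by restriction.

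\emph{Step 2: an invariant measure.}
Let $(B_n)$ be a decreasing sequence of proper clopen subsets of $W$ with intersection $\{q\}$. By \eqref{eq:proper}, there is an $M(W\setminus B_n)$-invariant probability measure $\nu_n$ on $W\setminus B_n$. Let $\nu$ be an accumulation point of $(\nu_n)$ among the probability measures on $W$. It is invariant under $\bigcup_nM(W\setminus B_n)=M(W\setminus\{q\})$.

We check that $\nu$ has no atoms. Fix $x\in W$ and $k\geq1$. By Lemma \ref{lem:trans}, there are $c_1,\dots,c_k\in\cT$ such that the $2k$ points $c_jx,c_j^2x$ are distinct and different from $x$ and $q$. Take a clopen neighborhood $V\subset W$ of $x$ such that the $2k$ sets $c_jV,c_j^2V$ are disjoint from each other and from $V\cup\{q\}$. For large $n$ they are also disjoint from $B_n$, so the restrictions of the $c_j$ to $V\setminus B_n$, if this set is non-empty, lie in $M(W\setminus B_n)$. It follows that $\nu_n(V)=\nu_n(V\setminus B_n)\leq1/k$. Hence $\nu(\{x\})\leq\nu(V)\leq1/k$.

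Let $c\in\cT$ be supported in $W$ and move $q$. For a small neighborhood $V$ of $q$, we have $c=c_Vc'$ with $c'\in M(W\setminus\{q\})$. Thus
$$\|c_*\nu-\nu\|=\|(c_V)_*\nu-\nu\|\leq2\nu(\supp c_V),$$
which tends to $0$ as $V$ shrinks. So $\nu$ is $M(W)$-invariant. By minimality, it has full support in $W$.

\emph{Step 3: amenability of $M(W)$.}
Let $T$ be a finite set of elements of $\cT$ whose supports are proper subsets of $W$, and let $\La:=\langle T\rangle$. Consider
$$\theta\colon W\to\Sub(\La),\qquad\theta(x):=\La\cap M(W\setminus\{x\}).$$
This map is $\La$-equivariant. It is Borel, because $\{x:g\in\theta(x)\}$ is open for each $g\in\La$. Its values are amenable by \eqref{eq:proper}. By Theorem \ref{thm:known}(d), $\theta(x)\leq\Rad(\La)$ for $\nu$-almost every $x$. Each $c\in T$ belongs to $\theta(x)$ for all $x$ in $W\setminus\supp c$, a set of positive measure. So $T\subset\Rad(\La)$ and $\La$ is amenable.

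Since $X$ has no isolated points, every element of $\cT$ is a product of two restrictions with disjoint supports. Hence $M(W)$ is the directed union of such groups $\La$. It is therefore amenable, contradicting \eqref{eq:star}.
\end{proof}

\begin{proposition}\label{prop:crit}
If \eqref{eq:star} holds, then $H$ is $C^*$-simple. If $\Rad(H)$ is trivial and the supports of the elements of $\cT$ have dense union, then \eqref{eq:star} holds.
\end{proposition}
\begin{proof}
Under \eqref{eq:star}, Propositions \ref{prop:urs} and \ref{prop:finite} show that every member of a URS other than $\{\{e\}\}$ is non-amenable. So Theorem \ref{thm:known}(c) applies.

For the second assertion, let $W$ be non-empty, open and $M$-invariant. Some element of $\cT$ moves a point of $W$, and restricting it shows that $M(W)$ is non-trivial. Since $M(W)$ is normal in $M$ and $\Rad(M)$ is trivial, $M(W)$ is non-amenable.
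\end{proof}

\begin{theorem}\label{thm:trace}
Let $\alpha$ be an action of a group on $X$ and $H\leq\Homeo(X)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sA(\alpha)\leq H$ and $X_3$ is dense;
\item[(b)] $\sA(\alpha)\leq H$ and $H$ preserves each orbit of $\alpha$ (for instance, $H\leq\sF(\alpha)$);
\item[(c)] $\sF(\alpha)\leq H$ and $X_2$ is dense.
\end{enumerate}
Then $H$ is $C^*$-simple if and only if it has the unique trace property.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:known}(a), we may assume that $\Rad(H)$ is trivial and must show that $H$ is $C^*$-simple.

(a): The set $\cT$ contains all $3$-cycles of $\sF(\alpha)$, whose supports cover $X_3$. Apply Proposition \ref{prop:crit}.

(b): The kernel of the action of $H$ on $X_3$ has orbits of size at most two, so it is abelian and hence trivial. Thus $H$ embeds in $\Homeo(X_3)$, and (a) applies to $\alpha|_{X_3}$.

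(c): Let $Z$ be the interior of the set of points fixed by $M$. It is $H$-invariant, and by Proposition \ref{prop:crit} it suffices to show that it is empty. Suppose not, and let $\cS$ be the set of transpositions supported in $Z$ all of whose restrictions lie in $H$. Since $Z$ meets $X_2$ and $\sF(\alpha)\leq H$, the set $\cS$ is non-empty. If $t,t'\in\cS$ and $x,tx,t'x$ were distinct, then $t_Vt'_V$ would be an element of $\cT$ moving $x\in Z$, for $V$ a small neighborhood of $x$. This is impossible, so $\langle\cS\rangle$ has orbits of size at most two. It is then a non-trivial abelian normal subgroup of $H$, a contradiction.
\end{proof}

Condition (iii) below is $C^*$-irreducibility in the sense of R{\o}rdam (\cite{Ror23}). We obtain it by averaging, in the spirit of the relative Powers property of Amrutam and Kalantar (\cite{AK20}).

\begin{theorem}\label{thm:main}
Let $\alpha$ be an action of a group on $X$ such that $X_3$ is dense. The following are equivalent:
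\begin{enumerate}
\item[(i)] $\sF(\alpha|_W)$ is non-amenable for every non-empty invariant open set $W$;
\item[(ii)] $\sA(\alpha|_W)$ is non-amenable for every non-empty invariant open set $W$;
\item[(iii)] Every $C^*$-algebra between $C^*_r(\sA(\alpha))$ and $C^*_r(\Homeo(X))$ is simple;
\item[(iv)] Every group between $\sA(\alpha)$ and $\Homeo(X)$ is $C^*$-simple;
\item[(v)] Some group between $\sA(\alpha)$ and $\sF(\alpha)$ has the unique trace property.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor:amen} gives (i)$\iff$(ii), and (iii)$\implies$(iv)$\implies$(v) is clear from Theorem \ref{thm:known}(a). For (v)$\implies$(ii), note that $\sA(\alpha|_W)$ is non-trivial, since $W$ meets $X_3$, and is normal in $\sF(\alpha)$.

(ii)$\implies$(iii): Take $H:=\sA(\alpha)$, so that $M=H$. If $W$ is non-empty, open and $M$-invariant, then $W\cap X_3$ is non-empty, and it is $\alpha$-invariant by Remark \ref{rem:germs}. As $M(W)\geq\sA(\alpha|_{W\cap X_3})$, condition \eqref{eq:star} holds. By Proposition \ref{prop:crit}, $C^*_r(H)$ is simple. By Lemma \ref{lem:large}, $X$ has no isolated points and, for each non-empty open $U$ and each $m$, some orbit has $m$ points in $U$. Permuting small neighborhoods of these points, we see that $\Rist_H(U)$ contains a copy of the alternating group $A_m$.

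Let $\tau$ be the canonical trace on $C^*_r(\Homeo(X))$, let $B$ be an intermediate $C^*$-algebra, and let $I$ be a proper closed ideal of $B$. Let $\cK$ be the set of states on $C^*_r(\Homeo(X))$ which vanish on $I$ and agree with $\tau$ on $C^*_r(H)$. It is convex, weak$^*$-closed and invariant under conjugation by $H$. It is non-empty, because $C^*_r(H)$ embeds in $B/I$ and states extend. We show that $\tau\in\cK$. Since $\tau$ is faithful, this gives $I=0$.

Let $g_1,\dots,g_n\in\Homeo(X)\setminus\{e\}$ and $m\geq5$. Choose disjoint non-empty open sets $U_i$ with $g_iU_i\cap U_i=\emptyset$, and subgroups $L_i\cong A_m$ of $\Rist_H(U_i)$. By averaging, there is $\varphi\in\cK$ which is invariant under conjugation by $L_1\times\dots\times L_n$. Fix $i$, write $g:=g_i$ and $L:=L_i$, and put
$$T:=\frac1{|L|}\sum_{a\in L}\lambda(aga^{-1}),\qquad z_b:=\frac1{|L|}\sum_{a\in L}\lambda(ab^{-1}a^{-1})\quad(b\in L),$$
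where $\lambda$ is the regular representation. The groups $g^{-1}Lg$ and $L$ commute, because they are supported in disjoint sets. Hence
$$T^*T=\frac1{|L|^2}\sum_{a,b\in L}\lambda\big(a(g^{-1}bg)b^{-1}a^{-1}\big)=\frac1{|L|}\sum_{b\in L}\lambda(g^{-1}bg)z_b.$$
The number $\varphi(z_b^*z_b)=\tau(z_b^*z_b)$ is the reciprocal of the size of the conjugacy class of $b$ in $L$. For $b\neq e$ this class has at least $m$ elements, since the simple group $A_m$ acts faithfully on it. By the Cauchy--Schwarz inequality,
$$|\varphi(\lambda(g))|^2=|\varphi(T)|^2\leq\varphi(T^*T)\leq\frac1{|L|}\sum_{b\in L}\varphi(z_b^*z_b)^{1/2}\leq\frac2{m!}+\frac1{\sqrt m}.$$
As $g_1,\dots,g_n$ and $m$ were arbitrary, $\tau$ lies in the closure of $\cK$.
\end{proof}

\begin{corollary}\label{cor:min}
Let $\alpha$ be a minimal action of a group on the Cantor set $X$, compact or non-compact. Then either $\sF(\alpha)$ is amenable, or every group between $\sA(\alpha)$ and $\Homeo(X)$ is $C^*$-simple. In particular, $\sF(\alpha)$ is non-amenable if and only if it is $C^*$-simple.
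\end{corollary}
\begin{proof}
All orbits are infinite and $X$ is the only non-empty invariant open set, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
We do not know whether the conditions of Theorem \ref{thm:main} imply that $\sF(\alpha,U)$ is non-amenable for \emph{every} non-empty open set $U$, even when $\alpha$ is minimal. Propositions \ref{prop:urs} and \ref{prop:finite} are what allows us to avoid this question.
\end{remark}

\begin{example}
Let $\alpha$ be the $\Z^2$-system of \cite{EM13}, acting on $X$, and let $\beta$ be any action of a group $\La$ on the Cantor set $Y$. A non-empty invariant open set for the product action of $\Z^2\times\La$ contains $X\times V$ for some non-empty clopen $V$, so its full group contains a copy of $\sF(\alpha)$. Hence every group of homeomorphisms of $X\times Y$ which contains $\sA(\alpha\times\beta)$ is $C^*$-simple.
\end{example}

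\section{Full groups of ample groupoids}

Let $\cG$ be an ample groupoid with unit space $X$, that is, an \'etale groupoid, not necessarily Hausdorff, whose unit space is as in Section 2. Its \emph{topological full group} $\sF(\cG)$ consists of the open bisections $g$ with $s(g)=r(g)=X$ whose support $\supp g:=X\setminus g$ is compact. For $U\subset X$ open, let $\sF(\cG,U)$ be the subgroup of elements supported in $U$. If $\cG$ is the groupoid of germs of an action, we recover the full group of that action.

Let $\alpha$ be the action of $\sF(\cG)$ on $X$ and $N$ its kernel. By gluing bisections, one sees that $\sF(\cG,U)$ maps onto $\sF(\alpha,U)$. Elements of $N$ can be cut along compact open sets, by setting $n_V:=nV\cup(X\setminus V)$.

We isolate this structure. A \emph{splitting} of a group $N$ over $X$ is a family of endomorphisms $n\mapsto n_V$, indexed by the compact open sets $V\subset X$, such that
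\begin{itemize}
\item $(n_V)_{V'}=n_{V\cap V'}$ for all $V,V'$;
\item $n_{V\cup V'}=n_Vn_{V'}$ whenever $V\cap V'=\emptyset$;
\item each $n\in N$ equals $n_V$ for some $V$.
\end{itemize}
The images $N_V$ corresponding to disjoint sets commute, and $N$ is the direct product of $N_V$ and the kernel of $n\mapsto n_V$. In particular, each of these endomorphisms preserves $\Rad(N)$, so the splitting descends to $N/\Rad(N)$.

The \emph{support} of $n$ is the set of $x$ such that $n_V\neq e$ for all $V\ni x$. For the kernel above, this is the support already defined. By compactness, $n_V=e$ whenever $V$ misses $\supp n$. Let $N_x$ be the normal subgroup of elements supported in $\{x\}$. The elements supported in a finite set $E$ form the direct product $\prod_{x\in E}N_x$.

\begin{lemma}\label{lem:split}
Let $N$ be a group with a splitting over $X$. If $\Rad(N)$ is trivial and every $N_x$ is $C^*$-simple, then $N$ is $C^*$-simple.
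\end{lemma}
\begin{proof}
Let $K\leq N$ be amenable and $P\subset N\setminus\{e\}$ finite. By Theorem \ref{thm:known}(c), it suffices to find a conjugate of $P$ disjoint from $K$. Let $P_0$ be the set of elements of $P$ with finite support, and $E$ the union of their supports. The group $\prod_{x\in E}N_x$ is $C^*$-simple and contains $P_0$, so it has an element $h_0$ with $h_0P_0h_0^{-1}\cap K=\emptyset$.

The elements $p\in P\setminus P_0$ have infinite support. We can thus choose compact open sets $V(p)$, disjoint from each other and from $E$, with $p_{V(p)}\neq e$. The normal closure of $p_{V(p)}$ in $N_{V(p)}$ is normal in $N$, hence non-amenable. So there is $h_p\in N_{V(p)}$ such that $h_pp_{V(p)}h_p^{-1}$ is outside the amenable group $\{k_{V(p)}:k\in K\}$.

Let $h:=h_0\prod_ph_p$. For $p\in P_0$ we have $hph^{-1}=h_0ph_0^{-1}\notin K$. For $p\in P\setminus P_0$ we have $(hph^{-1})_{V(p)}=h_pp_{V(p)}h_p^{-1}$, so again $hph^{-1}\notin K$.
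\end{proof}

\begin{theorem}\label{thm:groupoid}
Let $\cG$ be an ample groupoid with unit space $X$. Then $\sF(\cG)$ is $C^*$-simple if and only if it has the unique trace property and, for every $x\in X$, the group $\{g\in\sF(\cG):\supp g\subset\{x\}\}$ is $C^*$-simple. The latter condition is automatic if $\cG$ is Hausdorff and $X$ has no isolated points.
\end{theorem}
\begin{proof}
The groups in the statement are the normal subgroups $N_x$ of the kernel $N$. If $\cG$ is Hausdorff, supports are open, so $N_x$ is trivial unless $x$ is isolated. Necessity of the conditions follows from Theorem \ref{thm:known}(a) and (b).

Conversely, assume them. By Lemma \ref{lem:split}, $N$ is $C^*$-simple. By Theorem \ref{thm:known}(b), it remains to treat its centralizer $C$, which has trivial amenable radical. Let $Y$ be the closure of $\bigcup_{n\in N}\supp n$ and $O:=X\setminus Y$. Both sets are invariant.

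If $g\in\sF(\cG)$ moves a point $x\in\supp n$, take $V\ni x$ with $gV\cap V=\emptyset$. Then $n_V$ is non-trivial and $gn_Vg^{-1}$ is supported in $gV$, so $g\notin C$. Thus $C$ fixes $Y$ pointwise. Moreover $C\cap N$, the center of $N$, is trivial. Hence $C$ embeds in $\Homeo(O)$. Since $\sF(\cG,O)\leq C$, the image contains $\sF(\alpha|_O)$, and it preserves the orbits of $\alpha$. Theorem \ref{thm:trace}(b) shows that $C$ is $C^*$-simple.
\end{proof}

Let $\cC$ be the class of \emph{amenable-by-$C^*$-simple} groups, that is, of groups having an amenable normal subgroup with $C^*$-simple quotient. That subgroup is necessarily the amenable radical. In particular, a group in $\cC$ with trivial amenable radical is $C^*$-simple.

\begin{lemma}\label{lem:class}
The class $\cC$ is closed under normal subgroups, quotients by amenable normal subgroups, and extensions. A group which is the union of a chain of normal subgroups from $\cC$ belongs to $\cC$.
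\end{lemma}
\begin{proof}
The claim on quotients is clear, and the one on normal subgroups follows from Theorem \ref{thm:known}(b). For the other two, the claim on quotients lets us divide by the amenable radical of the ambient group $\La$, so we assume that it is trivial. Normal subgroups of $\La$ which belong to $\cC$ are then $C^*$-simple, and this settles the case of a chain.

Suppose that $L$ is normal in $\La$ and that $L,\La/L\in\cC$. Then $L$ is $C^*$-simple, so its centralizer meets it trivially and is isomorphic to a normal subgroup of $\La/L$. The centralizer is thus in $\cC$, hence $C^*$-simple. By Theorem \ref{thm:known}(b), so is $\La$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If all isotropy groups of $\cG$ belong to $\cC$, then so does the kernel $N$ of the action of $\sF(\cG)$ on $X$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:split} to $\overline N:=N/\Rad(N)$. Fix $x\in X$. The normal subgroup $\overline N_x$ has trivial amenable radical, so it suffices to show that it lies in $\cC$.

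Let $\ev\colon N\to\cG_x^x$ send $n$ to its arrow with source $x$. The image is normal in $\cG^x_x$: if $B$ is a compact open bisection containing $\gamma\in\cG_x^x$, then $BnB^{-1}\cup(X\setminus r(B))$ belongs to $N$ and is sent to $\gamma\ev(n)\gamma^{-1}$. By Lemma \ref{lem:class}, $D:=\ev(N)/\ev(\Rad(N))$ belongs to $\cC$.

An element of the kernel of the induced surjection $\overline N\to D$ has a representative $n$ with $\ev(n)=x$. Then $n_V=e$ for some $V\ni x$, so this element does not have $x$ in its support. Hence $\overline N_x$ is isomorphic to a normal subgroup of $D$, and belongs to $\cC$.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $\cG$ be an ample groupoid with unit space $X$ in which no orbit is a single point. If all isotropy groups of $\cG$ belong to $\cC$, then $\sF(\cG)$ belongs to $\cC$.
\end{theorem}
\begin{proof}
For $O$ open and invariant, $\sF(\cG,O)$ is normal in $\sF(\cG)$. Supports are compact, so Lemma \ref{lem:class} and Zorn's lemma give a maximal such $O$ with $\sF(\cG,O)\in\cC$. Suppose that $Y:=X\setminus O$ is non-empty. The restriction homomorphism $\rho\colon\sF(\cG)\to\sF(\cG|_Y)$ has kernel $\sF(\cG,O)$. Let $H$ be its image. Let $\beta$ be the action of $\sF(\cG|_Y)$ on $Y$, and now let $N$ denote the kernel of $\beta$. By Lemma \ref{lem:kernel}, $N\in\cC$.

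Given a compact open bisection $B$ of $\cG|_Y$ with $s(B)\cap r(B)=\emptyset$, let $t_B\in\sF(\cG|_Y)$ be the extension of $B\cup B^{-1}$ by units. By compactness, $B$ is a finite disjoint union of restrictions to $Y$ of compact open bisections of $\cG$ with disjoint source and range. Hence $t_B\in H$. Every $3$-cycle is a product of two transpositions, so the image $\overline H$ of $H$ in $\sF(\beta)$ contains $\sA(\beta)$.

We claim that $N'\leq H$. With $B$ as above, let $V:=s(B)$ and $t:=t_B$. For $n\in N_V$, the element $ntn^{-1}=t_{Bn^{-1}}$ lies in $H$, and hence so does $u(n):=n\cdot tn^{-1}t$. Since $N_V$ and $tN_Vt$ commute,
$$u(a)u(b)u(ba)^{-1}=aba^{-1}b^{-1}\qquad(a,b\in N_V).$$
As no orbit is a single point, every compact open subset of $Y$ has a finite partition into such sets $V$. The claim follows. Consequently $H\cap N$ is normal in $N$, and so belongs to $\cC$.

If $\sF(\beta|_W)$ is amenable for some non-empty invariant open $W\subset Y$, fix such a $W$. Otherwise, put $W:=Y$. In this second case the points of $Y$ whose orbit has at least three elements are dense, since an action with smaller orbits has abelian full group. So $\overline H$ is $C^*$-simple by Theorem \ref{thm:main}.

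Let $G:=\rho(\sF(\cG,O\cup W))$, a normal subgroup of $H$. Then $G\cap N$ is normal in $H\cap N$, so it belongs to $\cC$. The quotient $G/(G\cap N)$ is a subgroup of the amenable group $\sF(\beta|_W)$ in the first case, and equals $\overline H$ in the second. Two applications of closure under extensions give $\sF(\cG,O\cup W)\in\cC$. This contradicts the maximality of $O$.
\end{proof}

\begin{corollary}
Let $\alpha$ be an action of $\G$ on $X$. If $\alpha$ is free or $\G$ is amenable, then $\sF(\alpha)/\Rad(\sF(\alpha))$ is $C^*$-simple.
\end{corollary}
\begin{proof}
The groupoid of germs $\cG$ of $\alpha$ has amenable isotropy groups, so $\sF(\alpha|_{X_2})\in\cC$ by Theorem \ref{thm:ext}. If the set $Y:=X\setminus X_2$ of global fixed points is non-empty, then $\G$ is amenable under either hypothesis. The group $\sF(\alpha)/\sF(\alpha|_{X_2})$ embeds in $\sF(\cG|_Y)$, which is a quotient of the amenable group of compactly supported locally constant maps $Y\to\G$. Lemma \ref{lem:class} finishes the proof.
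\end{proof}

\begin{example}
Let $\La$ be a countable group with trivial amenable radical which is not $C^*$-simple (\cite{LB17}). Viewed as a groupoid with one unit, $\La$ shows that the second condition in Theorem \ref{thm:groupoid} cannot be dropped.

Next, let $Y$ be the one-point compactification of $\La\times\{0,1\}^{\mathbb N}$, with $\La$ acting by translation on the first factor. Let $\alpha$ be the product action of $\La\times\Z/2\Z$ on the Cantor set $Y\times\Z/2\Z$. It has no global fixed point. Taking germs at the two points at infinity maps $\sF(\alpha)$ onto $\La\wr\Z/2\Z$. The kernel contains $\sA(\alpha)$, and it is locally finite because its finitely generated subgroups have bounded orbits. The group $\La\wr\Z/2\Z$ has trivial amenable radical and is not $C^*$-simple, so $\sF(\alpha)\notin\cC$. Hence Theorem \ref{thm:ext} requires an assumption on the isotropy groups, and Proposition \ref{prop:amen} requires one on the size of the orbits.
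\end{example}

\end{document}
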